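\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry}
\usepackage[colorlinks]{hyperref}
\numberwithin{equation}{section}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{lemm}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[Thm]{Remark}
\newtheorem{Ex}{Example}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\im}{\mathrm{i}}
\newcommand{\dn}{\delta\hat n}
\newcommand{\hR}{\hat R}

\title{\bfseries Long-range charge order in one-dimensional fermion-phonon systems: a variational proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A short proof is given of the theorem of Miyao, Okida and Tominaga on long-range charge-density-wave (CDW) order in a half-filled chain of spinless fermions coupled to phonons. It rests on trial vectors, on the concavity of the energy in the length of the chain, and on the monotonicity of the operator square root. Self-dual cones, the Lang--Firsov transformation and translation invariance are not needed. The admissible range of the hopping amplitude becomes four times larger.
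\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction and summary of the results}

\subsection{Overview}

Spinless fermions on a chain provide one of the simplest settings in which interactions produce charge order. At half-filling, a repulsion between the two sublattices favors the occupation of every other site, while the hopping works against this pattern. In quasi-one-dimensional materials the charges also couple to lattice vibrations, and one would like to know whether the order survives in the ground state of the coupled system.

Much of what is known rigorously comes from reflection positivity. Lieb and Nachtergaele \cite{LN} applied it to the Peierls instability, and Freericks and Lieb \cite{FL} carried Lieb's method \cite{Lieb} over to quantized phonons. Its use for long-range order goes back to the infrared bounds of \cite{FSS,DLS}. These were extended to long-range interactions in \cite{FILS} and to ground states in \cite{NP,KLS}; see \cite{BU} for a review.

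Miyao, Okida and Tominaga \cite{MOT} proved that the fermion-phonon chain has long-range CDW order if the Coulomb interaction is long range and the hopping is small. They apply the Lang--Firsov transformation, construct a reflection on the fermionic Fock space, and represent the Hamiltonian on a direct sum of standard forms of von Neumann algebras. Repeated reflections give an energy inequality. Second-order perturbation theory and a spectral estimate for the unique ground state then give an infrared bound.

The purpose of this paper is to prove their theorem by elementary means. We keep the route from an energy inequality to an infrared bound, which is that of \cite{KLS}, and proceed as follows.
\begin{itemize}
\item[1.] After a relabeling of the occupation basis, the Hamiltonian is a real matrix in which the phonons appear only in on-site terms. They then need no treatment of their own.
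\item[2.] We cut the chain into two pieces, possibly of different lengths, and double each piece. This shows that the energy is concave in the length of a constant stretch of the chain. The energy inequality follows because the increments of a concave sequence are at least its asymptotic slope.
\item[3.] One trial vector turns the energy inequality into a bound $(2X)^2\le M^2$, where $X$ represents the two-point function and $M$ is explicit. Its square root is the infrared bound.
\end{itemize}
No positivity or uniqueness of the ground state is used, and there is no perturbation theory.

The doubling inequality in step 2 is that of Kennedy, Lieb and Shastry \cite{KLS}. The idea of cutting into unequal pieces and repeatedly doubling a central block is due to Giuliani, Lebowitz and Lieb, who used it for classical chessboard estimates with open ends \cite[Appendix A]{GLL1}, \cite{GLL2}. That reflection positivity yields concavity is familiar from gauge theory \cite{Bachas}. What we add is the use of this concavity to control the boundary energy of a quantum chain up to $o(1)$, and the square root argument in step 3. Together they remove the need for translation invariance.

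\subsection{The fermion-phonon chain}

We adopt the setting of \cite{MOT}. Let $\Lambda=\Lambda_\ell=\{-\ell,\dots,\ell-1\}$. Let $c_j$ and $a_j$ be fermionic and bosonic annihilation operators, and put $\dn_j=c_j^*c_j-1/2$. For $t,\omega>0$ and $g\in\mathbb R$, set
\begin{align}
H^{\rm F}_\Lambda&=-t\sum_{j\in\Lambda}(c_j^*c_{j+1}+c_{j+1}^*c_j)+\sum_{i,j\in\Lambda}U(i-j)\,\dn_i\,\dn_j,\\
H_\Lambda&=H^{\rm F}_\Lambda+\sum_{j\in\Lambda}\big\{g\,\dn_j(a_j+a_j^*)+\omega a_j^*a_j\big\},
\end{align}
where $c_\ell=c_{-\ell}$. Both operators are restricted to the subspace with $\ell$ fermions. The Hamiltonian $H_\Lambda$ is self-adjoint on the domain of the phonon number operator and has compact resolvent.

We write $\la\cdot\ra_\Lambda$ for the expectation in any normalized ground state. By $\la\dn_i\dn_j\ra_\Z$ we mean the limit of $\la\dn_i\dn_j\ra_\Lambda$ along any sequence of odd $\ell\to\infty$ on which all these numbers converge. This covers every weak-$*$ limit state considered in \cite{MOT}.

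\subsection{Long-range order}

Let $\T=[-\pi,\pi)$ and
\begin{equation}
W(j)=(-1)^{j+1}U(j),\qquad \hR(p)=4\sum_{j\ge1}W(j)(1-\cos pj),\qquad F(p)=2t(1+\cos p).
\end{equation}
The hypotheses are those of \cite{MOT}, with the same labels.
\begin{description}
\item[(A)] $\ell$ is odd, and $U:\Z\to\mathbb R$ is bounded and even with $U(0)=0$.
\item[(B.\,1)] The matrix $\{W(i+j-1)\}_{i,j=1}^n$ is positive semi-definite for every $n$.
\item[(C.\,1)] $\sum_j|W(j)|<\infty$.
\item[(C.\,2)] $\hR^{-1/2}\in L^1(\T)$.
\end{description}

\begin{Thm}\label{LRO}
Assume {\bf (A)}, {\bf (B.\,1)}, {\bf (C.\,1)} and {\bf (C.\,2)}, and let
\begin{equation}
I=\frac1{2\pi}\int_\T\sqrt{\frac{F(p)}{\hR(p)}}\,dp .
\end{equation}
Then the following limit exists and satisfies
\begin{equation}\label{Main}
\lim_{|j|\to\infty}(-1)^j\la\dn_j\dn_0\ra_\Z\ge\frac14-\frac I2 .
\end{equation}
In particular, there is long-range CDW order if $I<1/2$. The same is true for $H^{\rm F}_\Lambda$.
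\end{Thm}

\begin{Ex}
Let $W(j)=|j|^{-\alpha}$ for $j\ne0$, with $1<\alpha<3$. This interaction satisfies {\bf (B.\,1)} \cite{FILS}, and $\hR(p)$ is of order $|p|^{\alpha-1}$ near $p=0$. Hence the theorem applies.
\end{Ex}

\begin{rem}
\begin{itemize}
\item[(i)] Theorem 1.21 of \cite{MOT} assumes that $\sigma=\sqrt{2\pi}\,(1/4-I)$ is positive. The lower bound is printed there as $\sigma$. This is a slip in normalization, since $\sigma>1/4$ for small $t$, whereas $\|\dn_j\dn_0\|=1/4$. The bound reached in \cite[Section 6.3]{MOT} is $\sigma/\sqrt{2\pi}=1/4-I$, and \eqref{Main} implies it. As $I$ is proportional to $\sqrt t$, the range of $t$ is enlarged by a factor of four.
\item[(ii)] The proof of \cite[Proposition 6.2]{MOT} invokes translation invariance. However, only the hopping term of $H_\Lambda$ is periodic, since the Coulomb term depends on the integer $i-j$. We treat $H_\Lambda$ exactly as defined. The variant with a periodized interaction is covered in Remark \ref{Periodic}.
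\end{itemize}
\end{rem}

\subsection{CDW order in finite chains}

The same representation gives a short proof of the finite-volume CDW inequalities of \cite{MOT}. This result is not used for Theorem \ref{LRO}.

\begin{Thm}\label{Finite}
Assume {\bf (A)} and {\bf (B.\,1)}. Then the ground state of $H_\Lambda$ is unique, and
\begin{equation}\label{CDW}
(-1)^m\big\la\dn_{i_1}\cdots\dn_{i_m}\,\dn_{-i_1-1}\cdots\dn_{-i_m-1}\big\ra_\Lambda>0
\end{equation}
for all $i_1,\dots,i_m\in\{-\ell,\dots,-1\}$. The same is true for $H_\Lambda^{\rm F}$.
\end{Thm}

In \cite[Theorems 1.15 and 1.17]{MOT}, the inequality is shown to be strict only for $H^{\rm F}_\Lambda$ and only when the matrices in {\bf (B.\,1)} are positive definite. Strictness for $g\neq0$ is left open there.

\subsection{Organization}

Section \ref{Spin} rewrites the model as a spin chain. Section \ref{Energy} proves the energy inequality. In Section \ref{Order} we deduce the infrared bound and Theorem \ref{LRO}. Appendix \ref{App} contains the proof of Theorem \ref{Finite}.

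Besides basic Hilbert space theory and Fourier analysis, we use three classical facts.
\begin{itemize}
\item \emph{Hamburger's theorem} \cite[Theorem X.4]{RS}: a real sequence whose Hankel matrices are positive semi-definite is the moment sequence of a positive measure on $\mathbb R$.
\item \emph{Wiener's lemma} \cite[Chapter 11]{Rudin}: the reciprocal of a nowhere vanishing, absolutely convergent Fourier series has an absolutely convergent Fourier series.
\item \emph{Monotonicity of the square root} \cite{Pedersen}: if $A$ and $B$ are bounded positive operators and $A^2\le B^2$, then $A\le B$.
\end{itemize}

If $g=0$, a ground state of $H^{\rm F}_\Lambda$ tensored with the phonon vacuum is a ground state of $H_\Lambda$. It therefore suffices to prove Theorem \ref{LRO} for $H_\Lambda$. Its hypotheses are in force throughout Sections \ref{Spin}--\ref{Order}.

\section{Spin representation of the system}\label{Spin}

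\subsection{Properties of the interaction}

By {\bf (B.\,1)} and Hamburger's theorem, there is a positive measure $\varrho$ with
\begin{equation}\label{Moment}
W(n)=\int\lambda^{n-1}\,d\varrho(\lambda),\qquad n\ge1 .
\end{equation}
By {\bf (C.\,1)}, the even moments of $\varrho$ are summable. Hence $\varrho$ is carried by $(-1,1)$ and $\int(1-\lambda^2)^{-1}d\varrho<\infty$. By {\bf (C.\,2)}, $\varrho\neq0$. Summing a geometric series as in \cite{FILS}, we obtain
\begin{equation}\label{Rpos}
\hR(p)=4(1-\cos p)\int\frac{1+\lambda}{(1-\lambda)\,|1-\lambda e^{\im p}|^2}\,d\varrho(\lambda)>0,\qquad p\in\T\setminus\{0\}.
\end{equation}

For a sequence $x$ on $\Z$, let $\hat x(p)=\sum_jx_je^{\im pj}$ and $(Rx)_i=2\sum_jW(i-j)(x_i-x_j)$. The operator $R$ is bounded on $\ell^1(\Z)$, and $\widehat{Rx}=\hR\hat x$. With $V=\sum_{j\in\Z}W(j)$, we have for real $x\in\ell^1(\Z)$
\begin{equation}\label{Rform}
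\tfrac12\la x|Rx\ra=V\sum_ix_i^2-\sum_{i,j}W(i-j)x_ix_j\ge0 .
\end{equation}

\subsection{Expression of the Hamiltonian}

Use the basis $c_{j_1}^*\cdots c_{j_\ell}^*\Omega$ with $j_1<\dots<j_\ell$, where $\Omega$ is the fermionic vacuum. In this basis no hop produces a sign. This includes the hop between $\ell-1$ and $-\ell$, which passes the even number $\ell-1$ of other fermions.

Label the basis vectors by the values $\pm1/2$ of
\begin{equation}
s_j=(-1)^j\dn_j ,
\end{equation}
and let $S_j^\pm$ be the usual real $2\times2$ matrices that raise and lower $s_j$. A hop flips two equal neighboring spins. The Coulomb term becomes $-\sum W(i-j)s_is_j$, and half-filling becomes $Q=0$, where $Q=\sum_j(-1)^js_j$. Finally, we replace $a_j$ by $(-1)^ja_j$, which is a unitary transformation.

We shall compare chains of different lengths. A \emph{word} is a nonempty finite sequence of real numbers. We write $|u|$ for the length of a word $u$, $\bar u$ for its reversal, $uv$ for concatenation, and $z^m$ for $m$ copies of the letter $z$. For a word $h$ of even length $n$, define
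\begin{equation}\label{Hh}
\begin{split}
H(h)={}&-t\sum_{j=1}^n(S_j^+S_{j+1}^++S_j^-S_{j+1}^-)+\sum_{j=1}^n\big\{gs_j(a_j+a_j^*)+\omega a_j^*a_j\big\}\\
&+\tfrac12\la s-h|R(s-h)\ra
\end{split}
\end{equation}
on $\ker Q$. Here $S^\pm_{n+1}=S^\pm_1$, while the sequences $s$ and $h$ are extended by zero outside $\{1,\dots,n\}$. Let $E(h)=\inf\operatorname{spec}H(h)$.

By \eqref{Rform} and $s_j^2=1/4$, the operator $H_\Lambda$ coincides with $H(0^{2\ell})$ up to a shift of the site labels and an additive constant. Moreover,
\begin{equation}\label{Diff}
H(h)=H(0^n)-\la Rh|s\ra+\tfrac12\la h|Rh\ra .
\end{equation}

\section{Energy inequality}\label{Energy}

\subsection{Statement of the result}

\begin{Prop}\label{EI}
Fix $k\in\mathbb N$. There are numbers $\eta_\ell\to0$ such that, for every odd $\ell>k$ and every real $h$ supported in $\Lambda_k$,
\begin{equation}
H_\Lambda-\inf\operatorname{spec}H_\Lambda-\sum_{j\in\Lambda}(Rh)_js_j+\tfrac12\la h|Rh\ra\ge-\eta_\ell .
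\end{equation}
\end{Prop}

For the proof, put $e(u)=E(\bar uu)$.

\subsection{Doubling}

\begin{lemm}\label{Double}
If $|u|+|v|$ is even, then $E(\bar uv)\ge\frac12\{e(u)+e(v)\}$.
\end{lemm}

\begin{proof}
Cut the chain between $\bar u$ and $v$, and number the sites of both pieces outward from the cut. Sites $i$ and $j$ on opposite sides are then at distance $i+j-1$. By \eqref{Moment} and \eqref{Rform}, the terms that couple the pieces are
\[
-t\sum_\pm\big(S_1^\pm\otimes S_1^\pm+S_{|u|}^\pm\otimes S_{|v|}^\pm\big)
-2\int\Big(\sum_i\lambda^{i-1}(s_i-u_i)\Big)\otimes\Big(\sum_j\lambda^{j-1}(s_j-v_j)\Big)d\varrho(\lambda).
\]
Thus
\begin{equation}\label{Cut}
H(\bar uv)=K(u)\otimes1+1\otimes K(v)-\int B_\alpha(u)\otimes B_\alpha(v)\,d\mu(\alpha),
\end{equation}
where $K(u)$ collects the terms inside one piece and $\mu$ is a positive measure independent of the words. All these operators are real in the basis of spin values and phonon numbers, and they are built by the same rule on both sides. With the outward numbering, the constraint $Q=0$ says that the two pieces have equal values of $Q$.

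Since $H(\bar uv)$ is real, $E(\bar uv)$ is the infimum of its expectation over real unit vectors $\psi\in\ker Q$ that are finite combinations of basis vectors. Take such a $\psi$. A singular value decomposition for each value of $Q$ gives a finite sum
\[
\psi=\sum_k\gamma_k\,x_k\otimes y_k,\qquad\gamma_k>0,
\]
where $\{x_k\}$ and $\{y_k\}$ are real orthonormal families of eigenvectors of $Q$. Then
\[
\psi'=\sum_k\gamma_k\,x_k\otimes x_k,\qquad\psi''=\sum_k\gamma_k\,y_k\otimes y_k
\]
are admissible unit vectors for $H(\bar uu)$ and $H(\bar vv)$.

The expectation of the $K$-terms in $\psi$ is the average of their expectations in $\psi'$ and $\psi''$. For the coupling, put $b'_{kl}=\la x_k|B_\alpha(u)x_l\ra$ and $b''_{kl}=\la y_k|B_\alpha(v)y_l\ra$. Then
\[
\la\psi|B_\alpha(u)\otimes B_\alpha(v)\psi\ra=\sum_{k,l}\gamma_k\gamma_l\,b'_{kl}b''_{kl}
\le\frac12\sum_{k,l}\gamma_k\gamma_l\big\{(b'_{kl})^2+(b''_{kl})^2\big\},
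\]
and the right-hand side is the average of the corresponding expectations in $\psi'$ and $\psi''$. Hence $\la\psi|H(\bar uv)\psi\ra\ge\frac12\{e(u)+e(v)\}$.
\end{proof}

\subsection{Concavity in the length}

Let $u$ be a word, $z$ a letter and $m\ge1$. Apply Lemma \ref{Double} to the pair $z^{m-1}u$, $z^{m+1}u$. The combined word is $\bar uz^{2m}u$, so
\begin{equation}\label{Concave}
e(z^mu)\ge\tfrac12\big\{e(z^{m-1}u)+e(z^{m+1}u)\big\}.
\end{equation}
In particular, $E_m:=e(0^m)=E(0^{2m})$ is concave in $m$. Completing the square in the phonon term gives $E_m\ge-2m(t+g^2/4\omega)$. Therefore the increments $E_{m+1}-E_m$ decrease to a finite limit $\varepsilon$, and $E_m/m\to\varepsilon$.

\begin{lemm}\label{Insert}
For every word $u$ and every letter $z$, we have $e(zu)\ge e(u)+\varepsilon$.
\end{lemm}

\begin{proof}
Let $h=\bar uz^{2m}u$ with $m\ge1$. The maximum and the total variation of $h$ do not depend on $m$, and $\|h\|_1=O(m)$. By dominated convergence,
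\[
\|Rh\|_1\le2\sum_d|W(d)|\,\|h-h(\cdot+d)\|_1\le\mathrm{const}\sum_d|W(d)|\min\{|d|,m\}=o(m).
\]
By \eqref{Diff}, it follows that $e(z^mu)=E_{m+|u|}+o(m)$. So the sequence $\{e(z^mu)\}_{m\ge0}$, which is concave by \eqref{Concave}, has asymptotic slope $\varepsilon$. All its increments, and in particular the first, are at least $\varepsilon$.
\end{proof}

\subsection{Proof of Proposition \ref{EI}}

As a word of length $2\ell$, $h$ equals $\bar uv$, where $u$ and $v$ each consist of $k$ letters followed by $0^{\ell-k}$. Lemma \ref{Double} and $k$ applications of Lemma \ref{Insert} to each of $u$ and $v$ give
\[
E(h)\ge E_{\ell-k}+k\varepsilon=E_\ell-\eta_\ell,\qquad\eta_\ell:=E_\ell-E_{\ell-k}-k\varepsilon .
\]
Since the increments of $E_m$ tend to $\varepsilon$, we have $\eta_\ell\to0$. The assertion now follows from \eqref{Diff}. \qed

\section{Long-range order}\label{Order}

\subsection{A bound on the two-point function}

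For complex $f,y\in\ell^1(\Z)$, set
\begin{equation}
G(i,j)=\la s_is_j\ra_\Z=(-1)^{i+j}\la\dn_i\dn_j\ra_\Z,\qquad C(f,y)=\sum_{i,j}f_i^*\,G(i,j)\,y_j .
\end{equation}
The kernel $G$ is real, symmetric and positive semi-definite, with $G(j,j)=1/4$. In particular, $C$ is continuous on $\ell^1\times\ell^1$.

\begin{lemm}\label{Trial}
For all $f,h\in\ell^1(\Z)$,
\begin{equation}\label{Bilinear}
4\operatorname{Re}C(f,Rh)\le\frac1{2\pi}\int_\T\big(F|\hat f|^2+\hR|\hat h|^2\big)\,dp .
\end{equation}
\end{lemm}

\begin{proof}
By continuity, and by adding the inequalities for the real and imaginary parts, we may assume that $f$ and $h$ are real and finitely supported. Take $\ell$ large, let $\psi$ be the ground state defining $\la\cdot\ra_\Lambda$, and put
\[
H=H_\Lambda-\inf\operatorname{spec}H_\Lambda,\quad A=\sum_{j\in\Lambda}(Rh)_js_j,\quad B=\sum_jf_js_j,\quad b=\tfrac12\la h|Rh\ra .
\]
Proposition \ref{EI} gives $H-\theta A+\theta^2b+\eta_\ell\ge0$ for all real $\theta$. Evaluate this on $(1+\theta B)\psi$, add the same inequality for $-\theta$, and divide by $2\theta^2$. Since $H\psi=0$ and $AB=BA$, we get
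\begin{equation}\label{Test}
2\la AB\ra_\Lambda\le\la BHB\ra_\Lambda+b+\theta^2b\la B^2\ra_\Lambda+\eta_\ell\big(\theta^{-2}+\la B^2\ra_\Lambda\big).
\end{equation}
Only the hopping fails to commute with $B$, and $\|S_j^+S_{j+1}^++S_j^-S_{j+1}^-\|=1$. Hence
\begin{align*}
\la BHB\ra_\Lambda=\tfrac12\big\la[B,[H,B]]\big\ra_\Lambda
&=\frac t2\sum_j(f_j+f_{j+1})^2\la S_j^+S_{j+1}^++S_j^-S_{j+1}^-\ra_\Lambda\\
&\le\frac t2\sum_j(f_j+f_{j+1})^2=\frac1{4\pi}\int_\T F|\hat f|^2dp .
\end{align*}
The norm of $B$ does not depend on $\ell$, and $\la AB\ra_\Lambda\to C(f,Rh)$ because $Rh\in\ell^1$. Letting first $\ell\to\infty$ and then $\theta\to0$ in \eqref{Test}, we obtain \eqref{Bilinear}.
\end{proof}

\subsection{Infrared bound}

Let $d\nu=(4\pi)^{-1}(F/\hR)^{1/2}dp$. This is a measure on $\T$ of total mass $I/2$.

\begin{Prop}\label{IR}
If $f$ is finitely supported and $\sum_jf_j=0$, then
\begin{equation}\label{IRB}
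C(f,f)\le\int_\T|\hat f|^2\,d\nu .
\end{equation}
\end{Prop}

\begin{proof}
Let $\mathcal S$ be the set of $f\in\ell^1(\Z)$ such that $\hat f$ vanishes near $0$. Through the Fourier transform, we regard $\mathcal S$ as a dense subspace of $\mathfrak X=L^2(\T,dp/2\pi\hR)$. Let $M$ be the bounded positive operator of multiplication by $(F\hR)^{1/2}$ on $\mathfrak X$. Fix a smooth function $\chi:\mathbb R\to[0,1]$ that is supported in $(-1,1)$ and equals $1$ near $0$.

\emph{Step 1: The bound on $\mathcal S$.} Let $y\in\mathcal S$, and take $N$ so large that $\chi(Np)\hat y(p)=0$ on $\T$. By \eqref{Rpos} and Wiener's lemma, $\hat h(p)=\hat y(p)/\{\hR(p)+\chi(Np)\}$ defines an $h\in\ell^1$, and $Rh=y$. Thus \eqref{Bilinear} reads
\begin{equation}\label{OnX}
4\operatorname{Re}C(f,y)\le\|Mf\|_{\mathfrak X}^2+\|y\|_{\mathfrak X}^2,\qquad f,y\in\mathcal S .
\end{equation}
The case $y=f$ shows that the positive form $C$ is bounded on $\mathfrak X$. So $C(f,y)=\la Xf|y\ra_{\mathfrak X}$ for a bounded operator $X\ge0$, and \eqref{OnX} extends to all $f,y\in\mathfrak X$. Choosing $y=2Xf$ gives $4\|Xf\|_{\mathfrak X}^2\le\|Mf\|_{\mathfrak X}^2$, that is,
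\[
(2X)^2\le M^2 .
\]
Therefore $2X\le M$, which is \eqref{IRB} for $f\in\mathcal S$.

\emph{Step 2: Approximation.} Define $v_N$ by $\hat v_N(p)=\chi(Np)$. Then $v_N(j)=N^{-1}\phi(j/N)$ for a fixed Schwartz function $\phi$, so
\[
\|v_N-v_N(\cdot+1)\|_1\le N^{-1}\|\phi'\|_{L^1}.
\]
The $f$ of the proposition is a finite linear combination of differences $\delta_{j+1}-\delta_j$ of point masses. Hence $f_N=f-f*v_N$ converges to $f$ in $\ell^1$. Moreover, $f_N\in\mathcal S$ and $|\hat f_N|\le|\hat f|$. Apply Step 1 to $f_N$ and let $N\to\infty$.
\end{proof}

\subsection{Proof of Theorem \ref{LRO}}

For $f=\delta_0-\delta_j$, Proposition \ref{IR} says that $\frac12-2G(0,j)\le2\int(1-\cos pj)\,d\nu$. In other words,
\begin{equation}\label{Last}
(-1)^j\la\dn_j\dn_0\ra_\Z=G(0,j)\ge\frac14-\frac I2+\int_\T\cos(pj)\,d\nu .
\end{equation}
The last integral tends to $0$ as $|j|\to\infty$, by the Riemann--Lebesgue lemma.

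It remains to show that $G(0,j)$ converges. For $f$ as in Proposition \ref{IR}, the Cauchy--Schwarz inequality gives
\[
|C(\delta_0,f)|\le\tfrac12C(f,f)^{1/2}\le\tfrac12\|\hat f\|_{L^2(\nu)} .
\]
Hence there is a $\zeta\in L^2(\nu)\subset L^1(\nu)$ with $C(\delta_0,f)=\int\zeta\hat f\,d\nu$ for all such $f$. In particular,
\[
\tfrac14-G(0,j)=\int_\T\zeta(p)(1-e^{\im pj})\,d\nu ,
\]
which converges by the same lemma. Together with \eqref{Last}, this proves \eqref{Main}. \qed

\begin{rem}\label{Periodic}
Theorem \ref{LRO} also holds if $U$ is replaced in $H_\Lambda$ by $\sum_nU(\cdot+2\ell n)$. Periodize $W$ and $R$ accordingly. For two halves of length $\ell$, the coupling between sites $i$ and $j$ across the cut is
\[
\int\big(\lambda^{i-1}\lambda^{j-1}+\lambda^{\ell-i}\lambda^{\ell-j}\big)(1-\lambda^{2\ell})^{-1}d\varrho(\lambda).
\]
So Lemma \ref{Double} holds for equal halves, at any bond of the ring. The standard argument of \cite{KLS} now replaces Lemma \ref{Insert}. Among the words of length $2\ell$ over a fixed finite set of letters, take a minimizer of $E$ with the fewest jumps. A cut at a jump would produce a minimizer with fewer jumps, so this word is constant. The periodized $R$ annihilates constants, and Proposition \ref{EI} follows with $\eta_\ell=0$. Since the periodized $Rh$ converges to $Rh$ in $\ell^1$, the rest of the proof is unchanged.
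\end{rem}

\appendix
\section{Proof of Theorem \ref{Finite}}\label{App}

We follow Lieb's kernel argument \cite{Lieb}. Take \eqref{Cut} with $u=v=0^\ell$ and omit the constant containing $V$. This representation needs only {\bf (A)} and {\bf (B.\,1)}. For $g=0$ the phonons decouple, so we may assume that either $g\ne0$ or there are no phonons.

Using the real basis, identify $\ker Q$ with the Hilbert--Schmidt operators $\xi$ on one half of the chain that commute with $Q$. The Hamiltonian becomes
\[
H\xi=K\xi+\xi K-\int B_\alpha\xi B_\alpha^*\,d\mu(\alpha).
\]
Denote its lowest eigenvalue by $E$.

\emph{Step 1: Positivity.} Expand $e^{-\beta H}$ in a Dyson series in the last term, which is bounded. Each term of the series is an integral of maps $\xi\mapsto T\xi T^*$. Hence $e^{-\beta H}$ preserves positive semi-definiteness. Since $H$ commutes with $\xi\mapsto\xi^*$, the ground eigenspace is spanned by self-adjoint operators. Let $\xi=\xi_+-\xi_-$ be one of them, split into its positive and negative parts. Then
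\[
\big\la|\xi|\,\big|\,e^{-H}|\xi|\big\ra-\la\xi|e^{-H}\xi\ra=4\la\xi_+|e^{-H}\xi_-\ra\ge0 .
\]
So $|\xi|$, and with it $\xi_+$ and $\xi_-$, lie in the ground eigenspace.

\emph{Step 2: A ground state $\xi\ge0$ is injective.} The operator $e^{-\beta E}\xi=e^{-\beta H}\xi$ dominates each term of its Dyson series. For $x\in\ker\xi$, the terms of order zero and one give
\[
\xi^{1/2}e^{-\beta K}x=0,\qquad\xi^{1/2}e^{-\tau K}S_1^\pm e^{-(\beta-\tau)K}x=0\quad(0\le\tau\le\beta).
\]
Let $\beta\to0$ in the second identity. We conclude that the projection $P$ onto $\ker\xi$ commutes with $K$ and with $S_1^\pm$.

Suppose that $j<\ell$ and that $P$ commutes with $S_i^\pm$ for all $i\le j$. We have
\[
S_j^-KS_j^-=S_j^-Y,\qquad Y=-t(S_{j-1}^++S_{j+1}^+),\qquad S_0^+:=0 .
\]
The anticommutator of $S_j^-Y$ with $S_j^+$ is $Y$. Thus $P$ commutes with $Y$, and hence with $S_{j+1}^\pm$. By induction, $P$ commutes with all spin operators, so it acts on the phonons alone.

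If phonons are present, $P$ then commutes with $\sum_j\{gs_j(a_j+a_j^*)+\omega a_j^*a_j\}$ for every choice of the values $s_j=\pm1/2$. As $g\ne0$, it commutes with the phonon number and with each $a_j+a_j^*$. The vacuum is therefore an eigenvector of $P$, and it is cyclic for the operators $a_j+a_j^*$. In either case $P$ is a scalar, and $P=0$ because $\xi\ne0$.

\emph{Step 3: Conclusion.} Since $\xi_+\xi_-=0$, Steps 1 and 2 show that every self-adjoint ground state is, up to sign, positive and injective. Two such operators cannot be orthogonal, so the ground state $\xi$ is unique. Finally, $\dn_i\dn_{-i-1}=-s_is_{-i-1}$. With $A=s_{i_1}\cdots s_{i_m}\neq0$, the left-hand side of \eqref{CDW} therefore equals
\[
\operatorname{Tr}(\xi A\xi A)=\|\xi^{1/2}A\xi^{1/2}\|_2^2>0 .
\]
This completes the proof. \qed

\end{document}
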